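\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Cset{\mathbb{C}}
\def\Qset{\mathbb{Q}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\mkl{\mathcal M_{k,\ell}}
\def\mol{\mathcal M_{1,\ell}}
\def\Qa{Q_{\alpha}}
\def\Va{V_{\alpha}}
\def\Ga{\Gamma_{\alpha}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}

\begin{document}

\title[Density of Rauzy--Veech groups over the Veech--McMullen family]{A short proof of the density theorem for the Rauzy--Veech groups of the Veech--McMullen family}
\author{Claude}
\date{Autonomous unpublished manuscript}


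\begin{abstract}
We give a short proof of the theorem of Avila, Matheus and Yoccoz on the Kontsevich--Zorich cocycle over the Veech--McMullen family. Density in $SU(p,q)$ comes from one statement of linear algebra, proved without induction and without any analysis of rank two. The argument covers all values of the parameters. It also shows that two cases, in which the group is finite, must be removed from the original statement.
\end{abstract}
\maketitle

\tableofcontents

\section{The Veech--McMullen family and its Rauzy--Veech groups}

\subsection{Definitions and notation}

Fix integers $k\geq 1$ and $\ell\geq 3$, and put $m:=2k$, $d:=\ell-1$. The Veech--McMullen family $\mathcal F_{k,\ell}$ consists of the compact Riemann surfaces
$$y^{m}=(x-x_0)(x-x_1)\cdots(x-x_d)$$
with the one-forms $c\,dx/y^k$, where the $x_j\in\Cset$ are distinct and $c\neq 0$. Let $\mkl$ be a member of the family, and let $\pi:\mkl\to\mathbb P^1$ be the map $(x,y)\mapsto x$. Its deck group is generated by
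$$T(x,y):=(x,e^{2\pi i/m}y).$$
The quotient $\mol:=\mkl/\langle T^2\rangle$ is hyperelliptic, of genus $g:=\lfloor d/2\rfloor$.

We also write $T$ for the action on homology, and $\omega$ for the intersection form, extended $\Cset$-bilinearly. For $0<r\leq k$, let
$$H_r:=\ker\big(T+T^{-1}-2\cos(\pi r/k)\big)\subset H_1(\mkl,\Rset).$$
For $0<r<k$, we set
$$\alpha:=r/2k\in(0,\tfrac12),\qquad \rho:=e^{2\pi i\alpha},\qquad \Va:=\ker(T-\rho)\subset H_1(\mkl,\Cset).$$
Since $H_r\otimes\Cset=\Va\oplus\overline{\Va}$, the map $u\mapsto\Re u$ identifies $\Va$ with $H_r$. Thus $H_r$ is a complex vector space, and it carries the Hermitian form\footnote{For $w=\Re u$ one has $\Qa(u,u)=\omega(Tw,w)/\sin(\pi r/k)$. So this is the form of \cite[\S 2.7]{AMY}, where $T$ is called $1_{2k}$. References to \cite{AMY} are to the arXiv version.}
$$\Qa(u,v):=\tfrac i2\,\omega(u,\bar v),\qquad u,v\in\Va .$$

\subsection{The Rauzy--Veech group}\label{ss.def}

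The family $\mathcal F_{1,\ell}$ is a hyperelliptic component of a stratum. The central vertex of its Rauzy diagram is represented by a centrally symmetric $2d$-gon with opposite sides glued, and we take this surface as $\mol$. The elementary loops of the diagram define mapping classes of $\mol$. The actions on $H_1(\mkl,\Rset)$ of their lifts generate the \emph{Rauzy--Veech group} $RV(k,\ell)$ \cite[Definition 3.1]{AMY}.

We quote two published results about the hyperelliptic case. Both are also quoted, for the same purposes, in \cite{AMY}.
\begin{itemize}
\item[(F1)] Up to inversion, the mapping classes of the elementary loops are the Dehn twists about the $d$ segments joining the midpoints of opposite sides of the polygon \cite[Proposition 4.5]{AMY-hyp}.
\item[(F2)] $RV(1,\ell)$ is a finite-index subgroup of $Sp(2g,\Zset)$ \cite[Theorem 1.1]{AMY-hyp}; see also \cite{AC}.
\end{itemize}
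We use (F2) only for the last clause of Theorem \ref{t.A}(a), and (F1) only to make the generators explicit, as follows.

The hyperelliptic involution is the central symmetry of the polygon. In the quotient sphere, the vertices go to $\infty$, the center to $x_0$, and the midpoints of the sides to $x_1,\dots,x_d$. The $d$ segments become arcs $a_p$ from $x_0$ to $x_p$ which meet only at $x_0$. We number them counterclockwise around $x_0$. The Dehn twists cover the half-twists $\tau_p$ about the $a_p$ (see \cite[\S 9.4]{FM}), and $\tau_p$ is supported in a thin disc $D_p$ around $a_p$. Let $\varphi_p$ be the lift of $\tau_p$ to $\mkl$ which is the identity outside $\pi^{-1}(D_p)$; this is the lift used in \cite[\S 3.3]{AMY}. If $L_p$ denotes its action on homology, then
$$RV(k,\ell)=\langle L_1,\dots,L_d\rangle .$$

\subsection{Statement of the main result}

\begin{theorem}\label{t.A}
The spaces $H_1,\dots,H_k$ form flat subbundles whose direct sum is the real Hodge bundle over $\mathcal F_{k,\ell}$. Each of them is invariant under $RV(k,\ell)$.
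\begin{itemize}
\item[(a)] The projection $\mkl\to\mol$ identifies $RV(k,\ell)|_{H_k}$ with $RV(1,\ell)$, hence with a finite-index subgroup of $Sp(2g,\Zset)$.
\item[(b)] Let $0<r<k$ and $\alpha=r/2k$. The group $\Ga:=RV(k,\ell)|_{H_r}$ preserves $\Qa$, which is non-degenerate of signature $(\lceil\ell\alpha-1\rceil,\lceil\ell(1-\alpha)-1\rceil)$. This group is finite exactly when
\begin{equation}\label{e.list}
\alpha=\tfrac16,\ \ell\leq6;\qquad\text{or}\quad\alpha=\tfrac14,\ \ell\leq4;\qquad\text{or}\quad\alpha\in\{\tfrac1{10},\tfrac3{10},\tfrac13\},\ \ell=3 .
\end{equation}
In every other case, $\Ga\cap SU(\Qa)$ is Zariski dense in $SU(\Qa)$, and it is dense for the usual topology if $\ell\alpha\leq1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r.correction}
The main theorem of Avila, Matheus and Yoccoz \cite[Theorem 1.5]{AMY} differs from this only in its density clauses. It asserts density when $\ell\alpha<1$ and $\alpha\neq\frac16,\frac14$, and Zariski density when $\ell\alpha\notin\Zset$ and $\alpha\neq\frac16,\frac14,\frac13$. The only members of \eqref{e.list} which satisfy one of these hypotheses are
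$$(\ell,\alpha)=(3,\tfrac1{10})\quad\text{and}\quad(\ell,\alpha)=(3,\tfrac3{10}).$$
In these two cases $\Ga$ is a finite subgroup of $U(2)$, so the density assertions of \cite{AMY} are false there. (The proof of \cite[Lemma 4.1]{AMY} needs a Galois conjugate $\rho'$ of $\rho$ with $\rho'+\rho'^{-1}<-1$, and there is none if $\rho$ has order $10$.) This exception is well known for braid groups \cite{FLW,Ku,McM}. Theorem \ref{t.A} contains all the other cases of the original theorem, and it also covers the parameters excluded from it.
\end{remark}

\begin{remark}
The group $\Ga$ is the image of a Burau representation at a root of unity. Its generation by complex reflections, the signature and the list \eqref{e.list} can be found in McMullen's paper \cite{McM}. The Galois argument behind the list is classical (compare \cite{DM,BH}), and the star-shaped system of cycles used below comes from \cite{AMY}. We claim no novelty for these points, but we include direct proofs.
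\end{remark}

\begin{remark}
Several routes to density are known, most of them in greater generality. The proof in \cite{AMY} is an induction on the dimension, with three kinds of inductive step and three exceptional values of $\alpha$. Menet and Nguyen \cite{MN} also use an induction starting from rank two. Freedman, Larsen and Wang \cite{FLW} and Kuperberg \cite{Ku} treat Jones representations by representation theory. Carlson and Toledo \cite[\S 7]{CT}, adapting Deligne \cite[\S 4.4]{De}, prove a ``finite or Zariski dense'' alternative for complex reflection groups, starting from the classification of subgroups in rank two.

The argument closest to ours is that of Beukers and Heckman \cite[\S 6]{BH}. We borrow from it the idea of splitting a Lie algebra into the eigenspaces of a reflection. It requires the \emph{identity component} of the Zariski closure to act irreducibly, which calls for a separate study of primitivity. Our contribution is the following observation. When no two roots are orthogonal, these eigenspaces produce an invariant subspace of the representation itself (Proposition \ref{p.key}). Irreducibility of the \emph{group}, which is immediate, is then enough.
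\end{remark}

\subsection{Organization of the paper}

In Section \ref{s.homology} we construct cycles $e_1,\dots,e_d$ spanning $\Va$, and we compute their products and the signature. In Section \ref{s.RV} we prove (a) and show that $L_p$ acts on $\Va$ as a complex reflection with root $e_p$. Section \ref{s.matrices} contains the density argument and finishes the proof of (b).

\section{Homology groups}\label{s.homology}

\subsection{Decomposition of the Hodge bundle}\label{ss.decomp}

For a subgroup $G$ of $\langle T\rangle$, the projection maps the $G$-invariant part of $H_1(\mkl,\Rset)$ isomorphically onto $H_1(\mkl/G,\Rset)$, by the usual transfer argument. As $\mkl/\langle T\rangle$ is a sphere, $1$ is not an eigenvalue of $T$. Since $T^m=1$, it follows that
$$H_1(\mkl,\Rset)=\bigoplus_{0<r\leq k}H_r .$$
The map $T$ acts on every member of $\mathcal F_{k,\ell}$, continuously in the parameters. So it commutes with parallel transport, and the $H_r$ form flat subbundles.

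In the rest of this section we fix $0<r<k$. The form $\omega$ is non-degenerate and $T$-invariant, so it pairs $\Va$ perfectly with $\ker(T-\rho^{-1})=\overline{\Va}$. Hence $\Qa$ is non-degenerate.

\subsection{A spanning family of cycles}

Each $x_j$ has a single preimage $\hat x_j$, around which $T$ is the rotation of angle $2\pi/m$. We can therefore choose lifts $b_p$ of the arcs $a_p$, oriented from $\hat x_0$ to $\hat x_p$, so that the counterclockwise order at $\hat x_0$ is
\begin{equation}\label{e.order}
b_1,\dots,b_d,\ Tb_1,\dots,Tb_d,\ \dots,\ T^{m-1}b_1,\dots,T^{m-1}b_d .
\end{equation}
Define
$$e_p:=\sum_{j\in\Zset/m}\rho^{-j}\,T^jb_p\qquad(1\leq p\leq d).$$
This chain is a cycle because $\sum_j\rho^{-j}=0$. Up to a scalar, it is the only $1$-chain of the graph $\pi^{-1}(a_p)$ on which $T$ acts by $\rho$.

\begin{lemma}\label{l.span}
The classes $e_1,\dots,e_d$ span $\Va$.
\end{lemma}

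\begin{proof}
The complement of $a_1\cup\dots\cup a_d$ in the sphere is a disc containing at most one branch point, namely $\infty$. So the complement of the graph $\pi^{-1}(a_1\cup\dots\cup a_d)$ is a union of discs, and the first homology of the graph maps onto that of $\mkl$. As $T$ has finite order, this map is also onto between the $\rho$-eigenspaces.
\end{proof}

\subsection{The Hermitian form}

\begin{lemma}\label{l.gram}
We have
$$\omega(e_p,\bar e_q)=\frac{m}{1-\rho}\times\begin{cases}1&\text{if }p<q,\\ 1+\rho&\text{if }p=q,\\ \rho&\text{if }p>q.\end{cases}$$
In particular, $\Qa(e_p,e_q)\neq0$ for all $p,q$.
\end{lemma}

\begin{proof}
Suppose that, in a small disc around a point, two cycles $u,v$ are carried by disjoint families of outgoing rays. In this disc, $u$ bounds a $2$-chain. This chain is a function $F$ which is constant on the sectors cut out by $u$, and which increases by the coefficient of a ray when that ray is crossed counterclockwise. The contribution of the point to $\omega(u,v)$ is the sum, over the rays of $v$, of the coefficient of the ray times the value of $F$ on it.

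For $u=e_p$ at $\hat x_0$, we can take $F=\rho^{-j}/(1-\rho)$ on the $j$-th sector, which runs from $T^jb_p$ to $T^{j+1}b_p$. The ray $T^jb_q$ has coefficient $\rho^j$ in $\bar e_q$. By \eqref{e.order}, it lies in sector $j$ if $q>p$, and in sector $j-1$ if $q<p$. Summing over $j$ gives $m/(1-\rho)$ and $m\rho/(1-\rho)$ respectively. For $q\neq p$ there is no other intersection point.

For $q=p$, push each arc of $\bar e_p$ slightly to its left, keeping the endpoints fixed. In the counterclockwise order, the pushed arc comes just after the original one at $\hat x_0$, and just before it at $\hat x_p$. At $\hat x_p$ the rays of both cycles are incoming, and the two changes of sign cancel. So the two points contribute $m/(1-\rho)$ and $m\rho/(1-\rho)$.
\end{proof}

\begin{corollary}\label{c.signature}
The signature of $\Qa$ is $(\lceil\ell\alpha-1\rceil,\lceil\ell(1-\alpha)-1\rceil)$. In particular, $\Qa$ is definite if and only if $\ell\alpha\leq1$.
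\end{corollary}

\begin{proof}
Put $\theta:=\pi\alpha$ and $\kappa:=k/(2\sin\theta)>0$. By Lemma \ref{l.gram}, $\Qa(e_p,e_q)/\kappa$ equals $-e^{-i\theta}$, $-2\cos\theta$ or $-e^{i\theta}$, according as $p<q$, $p=q$ or $p>q$. Let $f_p:=e^{ip\theta}(e_p-e_{p-1})$, with $e_0:=0$. Then
$$\Qa(f_p,f_q)/\kappa=\begin{cases}-2\cos\theta&\text{if }p=q,\\ 1&\text{if }|p-q|=1,\\ 0&\text{otherwise.}\end{cases}$$
This $d\times d$ matrix has the eigenvectors $(\sin(\pi sp/\ell))_p$, for $0<s<\ell$, with eigenvalues $2\cos(\pi s/\ell)-2\cos(\pi\alpha)$. The positive eigenvalues are those with $s<\ell\alpha$, and the negative ones are those with $\ell-s<\ell(1-\alpha)$. Since the $f_p$ span $\Va$, counting them gives the signature. Its second entry is never $0$, because $\ell(1-\alpha)>1$.
\end{proof}

\section{The generators of $RV(k,\ell)$}\label{s.RV}

\subsection{Lifting a half-twist}

Identify $D_p$ with $\{|z|\leq3\}$ and $a_p$ with $[-1,1]$, preserving the orientation of the disc. A small positive loop around either endpoint has monodromy $T$. So $\pi^{-1}(D_p)$ becomes the surface $w^m=z^2-1$, with $T(z,w)=(z,e^{2\pi i/m}w)$. The half-twist is $\tau_p(z)=e^{i\pi t(|z|)}z$, where $t$ is continuous, $t=1$ on $[0,2]$ and $t(3)=0$.

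The function
$$R(z):=\frac{\tau_p(z)^2-1}{z^2-1}$$
equals $1$ for $|z|\leq2$ and for $|z|=3$. For $2\leq|z|\leq3$ it equals $e^{2\pi it(|z|)}(1-\tau_p(z)^{-2})/(1-z^{-2})$, and both terms in parentheses have positive real part. Hence the continuous root $R^{1/m}$ which is $1$ on $|z|=3$ is equal to $e^{2\pi i/m}$ on $|z|\leq2$. The lift is
\begin{equation}\label{e.lift}
\varphi_p(z,w)=\big(\tau_p(z),R(z)^{1/m}w\big).
\end{equation}
It commutes with $T$ and preserves the orientation. Therefore $RV(k,\ell)$ preserves every $H_r$ and every $\Qa$.

\subsection{The action on $H_k$}

Since $1$ is not an eigenvalue of $T$, the space $H_k=\ker(T+1)$ is the $T^2$-invariant part of $H_1(\mkl,\Rset)$. By Subsection \ref{ss.decomp}, it projects isomorphically onto $H_1(\mol,\Rset)$. The map \eqref{e.lift} descends to the corresponding map of $\mol$, so this isomorphism carries the generators of $RV(k,\ell)|_{H_k}$ to those of $RV(1,\ell)$. With (F2), this proves Theorem \ref{t.A}(a).

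\subsection{The action on $H_r$ for $0<r<k$}

\begin{lemma}\label{l.reflection}
On $\Va$, the operator $L_p$ multiplies $e_p$ by $-\rho$ and fixes $e_p^\perp$ pointwise.
\end{lemma}

\begin{proof}
Over $[-1,1]$ we have $\varphi_p(z,w)=T(-z,w)$. The argument of $w$ is constant along each lift of $(-1,1)$, so $(z,w)\mapsto(-z,w)$ maps each lift to itself and reverses it. Hence $L_pe_p=-Te_p=-\rho e_p$.

As $\varphi_p$ is supported in $\pi^{-1}(D_p)$, every class in the image of $L_p-1$ is carried by this subsurface, which retracts onto $\pi^{-1}(a_p)$. Taking $\rho$-eigenspaces gives $(L_p-1)\Va\subset\Cset e_p$. On the other hand, $L_p$ is unitary and preserves $\Cset e_p$, so it preserves $e_p^\perp$. Thus $(L_p-1)e_p^\perp\subset e_p^\perp\cap\Cset e_p=0$.
\end{proof}

\section{Groups of complex reflections}\label{s.matrices}

\subsection{Setting}

We consider the following data.
\begin{itemize}
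\item $Q$ is a non-degenerate Hermitian form on a complex vector space $V$.
\item $e_1,\dots,e_d$ span $V$, and $Q(e_p,e_q)\neq0$ for all $p,q$, including $p=q$.
\item $\lambda\neq\pm1$ is a root of unity.
\end{itemize}
For $u,v\in V$, let $uv^*$ be the operator $x\mapsto Q(x,v)u$. Its adjoint is $vu^*$. The orthogonal projection onto $\Cset e_p$ is $P_p:=e_pe_p^*/Q(e_p,e_p)$. Put
$$L_p:=1+(\lambda-1)P_p,\qquad\Gamma:=\langle L_1,\dots,L_d\rangle\subset U(Q).$$
By Lemmas \ref{l.span}, \ref{l.gram} and \ref{l.reflection}, the group $\Ga$ is of this form, with $\lambda=-\rho$.

\begin{lemma}\label{l.irr}
A non-zero subspace $W\subset V$ which is stable under all the $P_p$ is equal to $V$. In other words, $\Gamma$ acts irreducibly.
\end{lemma}

\begin{proof}
A non-zero $w\in W$ is not orthogonal to all the $e_q$. So some $P_qw$ is non-zero, and $e_q\in W$. Since $P_pe_q\neq0$, we get $e_p\in W$ for every $p$.
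\end{proof}

\subsection{Invariant Lie subalgebras}

\begin{proposition}\label{p.key}
A non-zero Lie subalgebra $\h\subset\mathfrak{su}(Q)$ which is normalized by $\Gamma$ is equal to $\mathfrak{su}(Q)$.
\end{proposition}

\begin{proof}
The complex Lie algebra $\g:=\h\oplus i\h\subset\mathfrak{sl}(V)$ is stable under conjugation by $\Gamma$ and under taking adjoints. We must show that $\g=\mathfrak{sl}(V)$. Consider the complex subspaces
$$W_p:=\{u\in e_p^\perp:\ ue_p^*\in\g\},\qquad W:=W_1+\dots+W_d .$$

Write $A\in\g$ in blocks for $V=\Cset e_p\oplus e_p^\perp$. Conjugation by $L_p$ fixes the diagonal blocks, and it multiplies the other two by $\lambda$ and $\lambda^{-1}$. As $1,\lambda,\lambda^{-1}$ are distinct, $\g$ contains the block $(1-P_p)AP_p$. This means that
\begin{equation}\label{e.block}
(1-P_p)Ae_p\in W_p\qquad\text{for all $A\in\g$ and all $p$.}
\end{equation}
Now let $u\in W_q$ and take $A=ue_q^*$. Then $Ae_p=Q(e_p,e_q)u$ is a non-zero multiple of $u$, so $(1-P_p)u\in W_p$. Therefore
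\begin{equation}\label{e.stable}
(1-P_p)W\subset W_p\subset W\qquad\text{for all $p$.}
\end{equation}
By Lemma \ref{l.irr}, either $W=0$ or $W=V$.

Suppose that $W=0$, and let $A\in\h$. By \eqref{e.block}, $Ae_p=\mu_pe_p$ for some scalars $\mu_p$. Since $A$ is skew-adjoint and $Q(e_p,e_1)\neq0$, we have $\mu_p=-\bar\mu_1$ for every $p$. So $A$ is a scalar of trace zero, that is, $A=0$. This contradicts $\h\neq0$.

Hence $W=V$, and \eqref{e.stable} gives $W_1=e_1^\perp$. Thus $\g$ contains $ue_1^*$ and its adjoint $e_1u^*$ for every $u\in e_1^\perp$. In an orthogonal basis starting with $e_1$, this says that $\g$ contains the elementary matrices $E_{j1}$ and $E_{1j}$ for $j>1$. They generate $\mathfrak{sl}(V)$, because $[E_{i1},E_{1j}]=E_{ij}-\delta_{ij}E_{11}$ for $i,j>1$.
\end{proof}

The passage from such a statement to density is standard (compare \cite[\S 3]{Ku}).

\begin{corollary}\label{c.dense}
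If $\Gamma$ is infinite, then $\Gamma\cap SU(Q)$ is Zariski dense in $SU(Q)$. If in addition $Q$ is definite, it is dense for the usual topology.
\end{corollary}

\begin{proof}
Since $\det L_p=\lambda$ is a root of unity, the normal subgroup $\Gamma\cap SU(Q)$ has finite index in $\Gamma$, so it is infinite. Let $G$ be its Zariski closure in the real algebraic group $SU(Q)$ or, if $Q$ is definite, its closure for the usual topology. Being real algebraic or compact, the Lie group $G$ has finitely many connected components. Its Lie algebra is therefore non-zero. It is also normalized by $\Gamma$, so it equals $\mathfrak{su}(Q)$. As $SU(Q)$ is connected, $G=SU(Q)$.
\end{proof}

\subsection{The finite cases}

By Corollaries \ref{c.signature} and \ref{c.dense}, the following statement completes the proof of Theorem \ref{t.A}.

\begin{proposition}
The group $\Ga$ is finite if and only if \eqref{e.list} holds.
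\end{proposition}

\begin{proof}
Let $n\geq3$ be the order of $\rho$, and let $I$ be the set of integers $0<a<n/2$ prime to $n$. We claim that $\Ga$ is finite if and only if $Q_{a/n}$ is definite for every $a\in I$.

The spaces $V_{a/n}$, $a\in I$, are defined over $\Qset(\rho)$ and are Galois conjugate to $\Va$. The elements of $RV(k,\ell)$ are integer matrices, so one of them is trivial on $V_{a/n}$ if and only if it is trivial on $\Va$. If $\Ga$ is finite, each $\Gamma_{a/n}$ is therefore finite, and it preserves a positive definite Hermitian form. By Lemma \ref{l.irr} and Schur's lemma, this form is proportional to $Q_{a/n}$.

Conversely, suppose that all these forms are definite. The sum $\bigoplus_{a\in I}H_{2ka/n}$ is the kernel of $\Phi_n(T)$, where $\Phi_n$ is the cyclotomic polynomial, so it is defined over $\Qset$. On this space $RV(k,\ell)$ preserves both a lattice and a Euclidean norm. It thus acts through a finite group, and the claim is proved.

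By Corollary \ref{c.signature}, $\Ga$ is finite if and only if $\ell a\leq n$ for $a=\max I$. Recall that $\ell\geq3$.
\begin{itemize}
\item If $n$ is odd, then $a=(n-1)/2$. The condition means $n=3$, $\ell=3$.
\item If $n\equiv0\pmod 4$, then $a=n/2-1$. The condition means $n=4$, $\ell\leq4$.
\item If $n\equiv2\pmod 4$, then $a=n/2-2$. The condition means $n=6$, $\ell\leq6$, or $n=10$, $\ell=3$.
\end{itemize}
This is the list \eqref{e.list}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{AMY-hyp} A. Avila, C. Matheus and J.-C. Yoccoz, \emph{Zorich conjecture for hyperelliptic Rauzy--Veech groups}, Math. Ann. 370 (2018), 785--809; arXiv:1606.01227.

\bibitem{AMY} A. Avila, C. Matheus and J.-C. Yoccoz, \emph{The Kontsevich--Zorich cocycle over Veech--McMullen family of symmetric translation surfaces}, J. Mod. Dyn. 14 (2019), 21--54; arXiv:1710.11323.

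\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

\bibitem{CT} J. A. Carlson and D. Toledo, \emph{Discriminant complements and kernels of monodromy representations}, Duke Math. J. 97 (1999), 621--648.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{FLW} M. H. Freedman, M. J. Larsen and Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. 228 (2002), 177--199.

\bibitem{Ku} G. Kuperberg, \emph{Denseness and Zariski denseness of Jones braid representations}, Geom. Topol. 15 (2011), 11--39.

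\bibitem{McM} C. T. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. 355 (2013), 893--946.

\bibitem{MN} G. Menet and D.-M. Nguyen, \emph{Representations of braid groups via cyclic covers of the sphere: Zariski closure and arithmeticity}, arXiv:2310.10401.

\end{thebibliography}

\end{document}
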